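\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\cg}{\operatorname{cov.gon}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{motivatingquestion}[theorem]{Motivating Question}

\begin{document}

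\title{Seshadri constants of vector bundles at general points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Ein, K\"uchle and Lazarsfeld, the Seshadri constant of an ample line bundle at a very general point is bounded below in terms of the dimension alone. We show that there is no such bound for ample vector bundles, even if the bound is also allowed to depend on the rank. For every $\delta>0$ we construct a stable ample bundle of rank $2$ on a smooth complex projective surface whose Seshadri constant is less than $\delta$ at every point. It follows that a uniform bound in dimension $n$ and rank $r$ exists if and only if $n=1$ or $r=1$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose $\EE$ is an ample vector bundle of rank $r$ on a smooth complex projective variety $X$ of dimension $n$. The local positivity of $\EE$ at a point $x$ is measured by the Seshadri constant
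\begin{equation*}
\varepsilon(\EE;x)=\sup\{\,t\in\QQ_{\geq 0} \mid \sigma^{*}\EE\langle -tG\rangle \textrm{ is nef}\,\},
\end{equation*}
where $\sigma$ is the blow-up of $x$ and $G$ is its exceptional divisor. (Twisted bundles are recalled in Section \ref{sect:background}.) For line bundles this invariant is due to \cite{Dem92}. In higher rank it appears implicitly in \cite{BSS93,BSS96} and explicitly in \cite{Hac00}. A general theory is developed in \cite{FM21}, where $\varepsilon(\EE;x)$ is shown to be the rate at which the symmetric powers of $\EE$ separate jets at $x$.

Miranda's examples (\cite[Example 5.2.1]{Laz04a}) show that an ample line bundle can have an arbitrarily small Seshadri constant at a special point. This does not happen at a very general point: there the constant is at least $1$ on a surface (\cite{EL93}) and at least $1/n$ in dimension $n$ (\cite{EKL95}). A bound for vector bundles has to involve the rank. On a curve $\varepsilon(\EE;x)$ is the minimal slope of $\EE$ by \cite[Theorem 3.1]{Hac00}, so the optimal bound is $1/r$. In higher dimension \cite{Hac00} gives a lower bound which depends on the numerical properties of the Chern classes of $\EE$ and on a stability condition. These results leave open the basic problem:

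\begin{motivatingquestion}\label{ques:main}
Is there a constant $c(n,r)>0$ such that every ample bundle $\EE$ of rank $r$ on a smooth projective variety of dimension $n$ satisfies $\varepsilon(\EE;x)\geq c(n,r)$ at a very general point $x$?
\end{motivatingquestion}

To our knowledge the answer was not known for any pair with $n,r\geq 2$. The examples of small Seshadri constants that we are aware of either let the rank grow or use a special point; see \cite{Hac00,BHM23}. In this paper we answer Motivating Question \ref{ques:main} for all $n$ and $r$.

\subsection{Main result}

The obstruction comes from a divisor in the projective bundle $\PP(\EE)$ which has large degree over $X$ but small volume. We write $\xi$ for the tautological class on $\PP(\EE)$.

\begin{theorem}\label{theo:main}
Let $e\geq 5$ be an integer prime to $6$. There exist a smooth complex projective surface $X$, an ample vector bundle $\EE$ of rank $2$ on $X$, and a prime divisor $Z\subset\PP(\EE)$ such that:
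\begin{itemize}
\item $Z$ is finite of degree $e$ over $X$,
\item $\xi^{2}\cdot Z=1$, and
\item $\EE$ is slope stable with respect to $\det\EE$.
\end{itemize}
In particular, at every point $x\in X$ we have
\begin{equation*}
\varepsilon(\EE;x)\leq \frac{1}{\sqrt{e}}.
\end{equation*}
\end{theorem}

\begin{remark}
Our surfaces are of general type and depend on $e$. The bundles are not globally generated: otherwise $\xi$ would map $Z$ birationally onto a plane, although $Z$ dominates $X$. Thus we make no claim about bundles which are both ample and globally generated.
\end{remark}

\subsection{Applications}

Products and direct sums carry the examples to every larger dimension and rank.

\begin{theorem}\label{theo:allranks}
Motivating Question \ref{ques:main} has a positive answer if and only if $n=1$ or $r=1$. More precisely, for all $n,r\geq 2$ and $\delta>0$ there is an ample bundle of rank $r$ on a smooth projective variety of dimension $n$ whose Seshadri constant is less than $\delta$ at every point.
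\end{theorem}

If $\EE$ is ample of rank $r$ on a curve, then $\Sym^{r}\EE$ remains nef after twisting down by a point. On surfaces no symmetric power of bounded order has a similar property, even if we are free to choose the twist.

\begin{corollary}\label{coro:sym}
Let $(X,\EE)$ be as in Theorem \ref{theo:main}. If $\Sym^{m}\EE\otimes\OO_{X}(-L)$ is nef for some big and nef divisor $L$, then $m\geq\sqrt{e}$.
\end{corollary}

\subsection{Strategy}

Write the class of $Z$ as $e\xi-\pi^{*}B$, where $\pi:\PP(\EE)\to X$ is the projection. If both $B$ and $\xi|_{Z}$ are ample, then so is $\EE$. This replaces ampleness on a threefold by ampleness on two surfaces. Blowing up a general point of $X$ and twisting down by the exceptional curve lowers each of the numbers
\begin{equation*}
\frac{\xi^{2}\cdot Z}{e}\qquad\textrm{and}\qquad \frac{B^{2}}{e^{2}}
\end{equation*}
by $1$. We would like to repeat this until the first number is nearly exhausted. So we need a starting point for which the first number is smaller than the second.

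Finding one is the main step. We begin with the flag variety of $\PP^{2}$, viewed as a projective bundle over the dual plane, and let $Z$ be the preimage of the Fermat curve of degree $e$. Each flex line meets this curve in a single point. After a branched cover of the dual plane, flexes give points of multiplicity $e$ on $Z$. An elementary transformation at such a point lowers the first number and leaves the second unchanged. Using exactly $2e+1$ flexes, we obtain a nef twisted bundle for which the two numbers are $0$ and $1$.

We then perturb the twist, pass to a cover, and blow up very general points until $\xi^{2}\cdot Z=1$. To see that ampleness survives we differentiate families of singular curves, following \cite{EL93,Xu95,Kuc96}. We need the refinement of this method by the gonality, due to \cite{KSS09,Bas09}, which we adapt to blow-ups along entire fibers of a finite map.

\section{Background}\label{sect:background}

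All varieties are defined over $\CC$ and are reduced and irreducible. For a vector bundle $\EE$ on $X$, we let $\pi:\PP(\EE)\to X$ be the bundle of one-dimensional quotients and let $\xi$ be the class of $\OO_{\PP(\EE)}(1)$. We omit pullbacks of divisor classes from the notation when the map is clear.

Given a $\QQ$-divisor class $\eta$ on $X$, the twisted bundle $\EE\langle\eta\rangle$ is called nef (resp.~ample) if $\xi+\pi^{*}\eta$ is nef (resp.~ample). If $\EE\langle\eta\rangle$ is nef and $\eta'$ is an ample $\QQ$-class, then $\EE\langle\eta+\eta'\rangle$ is ample (\cite[Proposition 6.2.11]{Laz04b}).

\subsection{Multisections}

\begin{definition}
Let $\EE$ be a rank $2$ bundle on a smooth projective surface $X$. A \emph{multisection of degree $e$} is a prime divisor $Z\subset\PP(\EE)$ which is finite of degree $e$ over $X$. Its \emph{base class} is the divisor class $B$ on $X$ defined by
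\begin{equation*}
Z\sim e\xi-\pi^{*}B.
\end{equation*}
\end{definition}

Replacing $\EE$ by $\EE(D)$ replaces $\xi$ by $\xi+\pi^{*}D$ and $B$ by $B+eD$. If $X'\to X$ is a surjective morphism of smooth projective surfaces, the pullback of $Z$ is a divisor which is finite over $X'$, so all of its components dominate $X'$. Hence it is a multisection as soon as $\CC(Z)\otimes_{\CC(X)}\CC(X')$ is a field.

The following bound is a special case of the volume bounds in \cite[Section 3]{FM21}.

\begin{lemma}\label{lemm:upperbound}
Let $\EE$ be a nef rank $2$ bundle on a smooth projective surface $X$ and let $Z$ be a multisection of degree $e$. Then $e\,\varepsilon(\EE;x)^{2}\leq\xi^{2}\cdot Z$ for every $x\in X$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the blow-up of $x$, with exceptional curve $G$, and let $\overline{Z}$ be the pullback of $Z$ to $\PP(\sigma^{*}\EE)$. If $\xi-t\pi^{*}G$ is nef, then
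\begin{equation*}
0\leq(\xi-t\pi^{*}G)^{2}\cdot\overline{Z}=\xi^{2}\cdot Z-et^{2}.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lemm:criterion}
Let $\EE$ be a rank $2$ bundle on a smooth projective surface $X$ and let $Z$ be a multisection of degree $e$ with base class $B$.
\begin{enumerate}
\item Let $\eta$ be a $\QQ$-divisor class on $X$. If $(\xi+\pi^{*}\eta)|_{Z}$ and $B+e\eta$ are nef, then $\EE\langle\eta\rangle$ is nef.
\item If $\xi|_{Z}$ and $B$ are ample, then $\EE$ is ample.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $e(\xi+\pi^{*}\eta)\equiv Z+\pi^{*}(B+e\eta)$. The right side is non-negative on curves not contained in $Z$, and the left side is non-negative on curves contained in $Z$.

(2) Fix an ample divisor $A$ on $X$. For a small rational $t>0$, part (1) applies to $\eta=-tA$. Thus $\EE\langle -tA\rangle$ is nef and $\EE$ is ample.
\end{proof}

\subsection{Covers with large gonality}

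The gonality of an integral projective curve is the least degree of a map from its normalization onto $\PP^{1}$. A line bundle with two independent sections on the normalization has degree at least the gonality. The image of a curve under a non-constant morphism has gonality at most that of the curve.

For a smooth projective surface $X$, the covering gonality $\cg(X)$ is the least gonality of a general member of a family of integral curves covering $X$. By \cite[Lemma 3.2]{KSS09}, we have $\cg(X)\geq p+2$ if $K_{X}$ is birationally $p$-very ample. This condition means that $H^{0}(X,K_{X})$ surjects onto the sections of $K_{X}$ on every subscheme of length $p+1$ of some dense open subset. It holds if $K_{X}-pA$ is effective for a very ample divisor $A$.

The next lemma uses the covering construction of \cite{BG71}.

\begin{lemma}\label{lemm:cover}
Let $X$ be a smooth projective surface, $\eta$ an ample $\QQ$-class, and $\Delta\subset X$ a reduced divisor. For every positive integer $k$ there is a finite morphism $\psi:\widehat{X}\to X$ of degree at least $k$ from a smooth projective surface such that:
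\begin{enumerate}
\item $\psi^{*}\eta\equiv kA'$ for a very ample divisor $A'$,
\item $\cg(\widehat{X})\geq k$, and
\item no component of $\Delta$ lies in the branch locus of $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an integer $m_{0}\geq 2$ and a very ample divisor $M\equiv m_{0}\eta$ such that $K_{X}+M$ is effective. Set $m=km_{0}$. Embed $X$ in $\PP^{N}$ by $|M|$ and choose general coordinates $y_{0},\ldots,y_{N}$. The coordinate hyperplanes cut out distinct smooth curves on $X$ which have simple normal crossings and are not contained in $\Delta$.

Let $\widehat{X}$ be the preimage of $X$ under the map $\PP^{N}\to\PP^{N}$ raising each coordinate to the $m$th power. It is smooth by the normal crossings condition. It is irreducible by Kummer theory, since the divisors of the functions $y_{i}/y_{0}$ show that they generate a subgroup of order $m^{N}$ modulo $m$th powers. The map $\psi$ has degree $m^{N}$ and satisfies (3). The hyperplane class $A'$ of $\widehat{X}$ satisfies $mA'\sim\psi^{*}M$, which gives (1). Finally,
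\begin{equation*}
K_{\widehat{X}}\sim\psi^{*}K_{X}+(N+1)(m-1)A'\sim\psi^{*}(K_{X}+M)+(N(m-1)-1)A'.
\end{equation*}
Thus $\widehat{X}$ is of general type and $\cg(\widehat{X})\geq N(m-1)+1\geq k$.
\end{proof}

\section{Elementary transformations}

We now record how a multisection changes under an elementary transformation along an exceptional curve.

\begin{construction}\label{cons:elementary}
Let $\EE$ be a rank $2$ bundle on a smooth projective surface $X$ and let $z\in\PP(\EE)$ be a point over $x\in X$. Let $\sigma:X'\to X$ be the blow-up of $x$, with exceptional curve $G$. The point $z$ is a one-dimensional quotient of the fiber of $\EE$ at $x$, so it defines a surjection $\sigma^{*}\EE\to\OO_{G}$. The \emph{elementary transform of $\EE$ at $z$} is
\begin{equation*}
\EE'=\ker(\sigma^{*}\EE\to\OO_{G}).
\end{equation*}
This is a rank $2$ bundle with $c_{1}(\EE')=\sigma^{*}c_{1}(\EE)-G$. We write $\xi'$ for its tautological class. The construction is local on $X$, so it can be performed at several points in distinct fibers at once.
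\end{construction}

\begin{lemma}\label{lemm:elementary}
In the setting of Construction \ref{cons:elementary}, let $Z$ be a multisection of degree $e$ through $z$ with base class $B$. Set $m=\mult_{z}Z$ and assume that the fiber $\pi^{-1}(x)$ meets $Z$ at $z$ with intersection multiplicity exactly $m$. Let $Z'$ be the closure of $Z\smallsetminus\pi^{-1}(x)$ in $\PP(\EE')$.
\begin{enumerate}
\item $Z'$ is a multisection of degree $e$ with base class $\sigma^{*}B-(e-m)G$.
\item Let $\widehat{Z}\to Z$ be a projective birational morphism such that the ideals $\mm_{x}\OO_{\widehat{Z}}$ and $\mm_{z}\OO_{\widehat{Z}}$ are invertible. Write $\mm_{z}\OO_{\widehat{Z}}=\OO_{\widehat{Z}}(-D_{z})$. Then the birational map $\widehat{Z}\dashrightarrow Z'$ is a morphism and $\xi'$ pulls back to $\xi-D_{z}$.
\item If in addition $m=e$ and $\widehat{Z}$ is normal, then $D_{z}$ is the pullback of $G$.
\end{enumerate}
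\end{lemma}

\begin{proof}
Choose a basis $p,q$ of $\EE$ near $x$ such that $p$ vanishes at $z$, regarded as a section of $\OO_{\PP(\EE)}(1)$. If $g$ is a local equation of $G$, then $p$ and $q'=gq$ form a local basis of $\EE'$.

(1) The divisor $Z$ is defined by a section of $\Sym^{e}\EE\otimes\OO_{X}(-B)$, which we write near $x$ as
\begin{equation*}
F=\sum_{i=0}^{e}c_{i}\,p^{i}q^{e-i}.
\end{equation*}
Our assumptions say that $c_{i}\in\mm_{x}^{m-i}$ for $i\leq m$ and that $c_{m}$ is a unit at $x$. Therefore
\begin{equation*}
g^{e-m}F=\sum_{i=0}^{e}c_{i}g^{i-m}\,p^{i}q'^{\,e-i}
\end{equation*}
has regular coefficients, one of which is a unit along $G$. It defines a divisor in $\PP(\EE')$ of class $e\xi'-\pi^{*}(\sigma^{*}B-(e-m)G)$ which is finite over $X'$ and agrees with $Z$ away from $G$. This divisor has no component lying over $G$, so it is $Z'$.

(2) Since $\mm_{x}\OO_{\widehat{Z}}$ is invertible, $\widehat{Z}$ maps to $X'$. On $\widehat{Z}$ consider the composition $\EE'\to\EE\to\OO(\xi)$. Its image is generated by $p$ and $gq$. Near the preimage of $z$ the section $q$ generates $\OO(\xi)$, and $(p/q,g)=\mm_{z}\OO_{\widehat{Z}}$. At the other points over $x$ the section $p$ generates $\OO(\xi)$. Hence the image is the line bundle $\OO(\xi-D_{z})$. This quotient of $\EE'$ defines the required morphism.

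(3) If $m=e$, then $z$ is the only point of $Z$ over $x$. Dividing the equation $F=0$ by $c_{e}(gq)^{e}$ gives a monic equation for $p/(gq)$ with regular coefficients. By normality $p/(gq)$ is regular near the preimage of $z$, so $(p/q,g)=(g)$.
\end{proof}

\section{A nef bundle from the Fermat curve}\label{sect:fermat}

Throughout this section $e\geq 3$ is an odd integer. Our goal is Proposition \ref{prop:nefmodel}, which produces a nef twisted bundle and a multisection of degree $e$ on which it has volume zero.

\subsection{The flexes}

Let $Y=\PP^{2}$ have coordinates $u_{1},u_{2},u_{3}$. Let $X_{0}$ be the dual plane, with coordinates $a_{1},a_{2},a_{3}$ and hyperplane class $H$. The flag variety
\begin{equation*}
\{a_{1}u_{1}+a_{2}u_{2}+a_{3}u_{3}=0\}\subset Y\times X_{0}
\end{equation*}
is $\PP(\EE_{0})$ for $\EE_{0}=T_{X_{0}}(-1)$. We have $c_{1}(\EE_{0})=H$, and the tautological class $\xi_{0}$ is the pullback of the hyperplane class of $Y$.

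Let $\Gamma\subset Y$ be the curve $u_{1}^{e}+u_{2}^{e}+u_{3}^{e}=0$ and let $Z_{0}\subset\PP(\EE_{0})$ be its preimage. Then $Z_{0}$ is a $\PP^{1}$-bundle over $\Gamma$. The fiber of the projection $f_{0}:Z_{0}\to X_{0}$ over a line $\ell$ is $\ell\cap\Gamma$. Thus $Z_{0}$ is a multisection of degree $e$ with base class $0$. On $Z_{0}$ we have
\begin{equation}\label{eq:numbers}
\xi_{0}^{2}=0,\qquad \xi_{0}\cdot H=e,\qquad H^{2}=e.
\end{equation}

For $i=1,2,3$ let $\Sigma_{i}\subset Z_{0}$ be the set of $e$ points where $u_{i}=a_{i}=0$. For example, the points of $\Sigma_{1}$ are
\begin{equation*}
u=(0:\zeta:1),\qquad a=(0:1:-\zeta),\qquad \zeta^{e}=-1.
\end{equation*}
At a point $z\in\Sigma_{i}$ the dehomogenized functions $u_{i},a_{i}$ are local coordinates on $Z_{0}$. On the line corresponding to $x=f_{0}(z)$, the equation of $\Gamma$ restricts to $u_{i}^{e}$. So $z$ is the only point of $Z_{0}$ over $x$, and
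\begin{equation}\label{eq:fiberideal}
\mm_{x}\OO_{Z_{0},z}=(u_{i}^{e},a_{i}).
\end{equation}
Indeed, the right side is contained in the left side and both have colength $e$.

Since $e$ is odd, $\Sigma_{3}$ contains the point $z_{*}$ given by $u=(-1:1:0)$ and $a=(1:1:0)$. Set
\begin{equation*}
\Sigma=\Sigma_{1}\cup\Sigma_{2}\cup\{z_{*}\},\qquad \Lambda=f_{0}(\Sigma)\subset X_{0}.
\end{equation*}
Each of these sets has $2e+1$ elements. Let $\fa\subset\OO_{Z_{0}}$ be the ideal of the scheme $f_{0}^{-1}(\Lambda)$.

\begin{lemma}\label{lemm:fermat}
Let $\widehat{Z}\to Z_{0}$ be a surjective morphism from a projective surface such that $\fa\OO_{\widehat{Z}}=\OO_{\widehat{Z}}(-D)$ is invertible. Then $e\xi_{0}+H-D$ is nef on $\widehat{Z}$.
\end{lemma}

\begin{proof}
Put $L=e\xi_{0}+H$. The sheaf $\OO(-D)$ is globally generated relative to $Z_{0}$, so $L-D$ is non-negative on curves contracted to a point of $Z_{0}$. It remains to show that every integral curve $C\subset Z_{0}$, with normalization $\widetilde{C}$, satisfies
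\begin{equation}\label{eq:colength}
L\cdot C\geq\operatorname{length}(\OO_{\widetilde{C}}/\fa\OO_{\widetilde{C}}).
\end{equation}

Consider the section
\begin{equation*}
s=u_{1}^{e}a_{2}+u_{2}^{e}a_{1}\in H^{0}(Z_{0},\OO(L)).
\end{equation*}
At a point of $\Sigma_{i}$ with $i\in\{1,2\}$ it has the form
\begin{equation}\label{eq:local12}
s=(\textrm{unit})\cdot a_{i}+(\textrm{unit})\cdot u_{i}^{e}.
\end{equation}
Near $z_{*}$ we normalize $u_{2}=a_{2}=1$ and set $t=u_{3}$ and $\theta=(1+t^{e})^{1/e}$, with $\theta(0)=1$. The equations of $Z_{0}$ give $u_{1}=-\theta$ and $a_{1}=(1+a_{3}t)/\theta$. Hence
\begin{equation}\label{eq:local3}
\theta s=1+a_{3}t-\theta^{e+1}=t\left(a_{3}-t^{e-1}h(t)\right),\qquad h(0)=\frac{e+1}{e}.
\end{equation}
Comparing with \eqref{eq:fiberideal}, we see that $s$ is a section of $\fa\otimes\OO(L)$. This proves \eqref{eq:colength} for every curve on which $s$ does not vanish identically.

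We next find the zero divisor of $s$. The section vanishes on the entire fiber of $Z_{0}\to\Gamma$ over $u$ exactly when $(u_{2}^{e},u_{1}^{e},0)$ is a multiple of $(u_{1},u_{2},u_{3})$. The first vector is non-zero on $\Gamma$, so the condition is $u_{3}=0$ and $u_{1}^{e+1}=u_{2}^{e+1}$. Since $u_{1}^{e}=-u_{2}^{e}$ at such a point, the only solution is $u=(-1:1:0)$. Let $\Phi$ be the fiber over this point. By \eqref{eq:local3} it occurs in the divisor of $s$ with multiplicity one. As $L\cdot\Phi=1$, this divisor is $\Phi+R$ for a section $R$ of $Z_{0}\to\Gamma$.

The curve $\Phi$ meets $\Sigma$ only at $z_{*}$, where $\fa=(t^{e},a_{3})$ has order $1$ along $\Phi$. So \eqref{eq:colength} holds for $\Phi$. Along $R$, the ideal $\fa$ has order $e$ at each of the $2e$ points of $\Sigma_{1}\cup\Sigma_{2}$ by \eqref{eq:local12}, and order $e-1$ at $z_{*}$ by \eqref{eq:local3}. The total is $2e^{2}+e-1$. By \eqref{eq:numbers},
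\begin{equation*}
L\cdot R=L^{2}-L\cdot\Phi=2e^{2}+e-1,
\end{equation*}
so \eqref{eq:colength} holds for $R$ as well.
\end{proof}

\subsection{Base change}

Let $\Delta\subset X_{0}$ be the branch divisor of $f_{0}$. The next lemma ensures that our multisection stays irreducible on the covers that we use.

\begin{lemma}\label{lemm:irreducible}
Let $K$ be a finite extension of $\CC(X_{0})$ which is unramified along every component of $\Delta$. Then $\CC(Z_{0})\otimes_{\CC(X_{0})}K$ is a field.
\end{lemma}

\begin{proof}
The Galois closure of $\CC(Z_{0})$ is unramified along prime divisors outside $\Delta$, and the Galois closure of $K$ is unramified along the components of $\Delta$. Their intersection is therefore unramified along every prime divisor of $X_{0}$. It equals $\CC(X_{0})$, by purity of the branch locus and the simple connectedness of $\PP^{2}$. Thus the two Galois closures are linearly disjoint.
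\end{proof}

\begin{construction}\label{cons:model}
Choose two smooth curves $\{g_{1}=0\}$ and $\{g_{2}=0\}$ in $X_{0}$, of degree divisible by $e$, which contain $\Lambda$, meet transversally, and are not components of $\Delta$. General curves of large degree through $\Lambda$ have these properties by Bertini's theorem. Let
\begin{equation*}
X_{1}=\{y_{1}^{e}=g_{1},\ y_{2}^{e}=g_{2}\}\to X_{0}
\end{equation*}
be the fiber product of the two cyclic covers. It is smooth and has degree $e^{2}$ over $X_{0}$. Each $x\in\Lambda$ has a unique preimage $x'$; in particular $X_{1}$ is connected. At $x'$ the functions $y_{1},y_{2}$ are local coordinates and
\begin{equation}\label{eq:kummer}
\mm_{x}\OO_{X_{1},x'}=(y_{1}^{e},y_{2}^{e}).
\end{equation}

Let $\EE_{1}$ and $Z_{1}$ be the pullbacks of $\EE_{0}$ and $Z_{0}$. By Lemma \ref{lemm:irreducible}, $Z_{1}$ is a multisection. It has a unique point $z'$ over each $x'$. Let $X_{2}\to X_{1}$ be the blow-up of the $2e+1$ points $x'$ and let $G$ be the sum of the exceptional curves. Let $\EE_{2}$ be the elementary transform of $\EE_{1}$ at the points $z'$. We write $\xi_{2}$ for its tautological class and $Z_{2}$ for the transform of $Z_{1}$.
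\end{construction}

\begin{proposition}\label{prop:nefmodel}
The data of Construction \ref{cons:model} have the following properties.
\begin{enumerate}
\item $Z_{2}$ is a multisection of degree $e$ with base class $0$.
\item $\EE_{2}\langle\frac{1}{e}H\rangle$ is nef.
\item $(\xi_{2}+\frac{1}{e}H)^{2}\cdot Z_{2}=0$.
\item On $X_{2}$ we have $c_{1}(\EE_{2})=H-G$, with $H^{2}=e^{2}$, $H\cdot G=0$ and $G^{2}=-(2e+1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (4) is immediate from the construction.

(1) Near a point $x\in\Lambda$, write the equation of $Z_{0}$ as $\sum c_{i}p^{i}q^{e-i}$, where $p$ vanishes at the unique point of $Z_{0}$ over $x$. Then $c_{e}$ is a unit and $c_{i}\in\mm_{x}$ for $i<e$. By \eqref{eq:kummer} the latter functions pull back into $\mm_{x'}^{e}$. Hence $Z_{1}$ has multiplicity $e$ at $z'$, and we can apply Lemma \ref{lemm:elementary}.(1) with $m=e$.

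(2) Choose a resolution $\widehat{Z}\to Z_{1}$ on which the ideals of all the points $x'$ and $z'$ become invertible. By Lemma \ref{lemm:elementary}, $\widehat{Z}$ maps birationally onto $Z_{2}$ and $\xi_{2}=\xi_{0}-G$ on $\widehat{Z}$. By \eqref{eq:kummer} the ideal of $\Lambda$ generates $\OO(-eG)$ on $X_{2}$, so $\fa\OO_{\widehat{Z}}=\OO_{\widehat{Z}}(-eG)$. Lemma \ref{lemm:fermat} shows that
\begin{equation}\label{eq:nefclass}
e\xi_{2}+H=e\xi_{0}+H-eG
\end{equation}
is nef on $\widehat{Z}$, and hence on $Z_{2}$. Since $H$ is nef, Lemma \ref{lemm:criterion}.(1) applies with $B=0$ and $\eta=\frac{1}{e}H$.

(3) The surface $\widehat{Z}$ has degree $e^{2}$ over $Z_{0}$ and degree $e$ over $X_{2}$. The preimage of $G$ maps to the finite set $\Sigma\subset Z_{0}$, so it is orthogonal to $e\xi_{0}+H$. By \eqref{eq:numbers} the square of the class \eqref{eq:nefclass} on $\widehat{Z}$ is
\begin{equation*}
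e^{2}(2e^{2}+e)-e^{2}\cdot e(2e+1)=0.\qedhere
\end{equation*}
\end{proof}

\section{Blowing up very general fibers}

K\"uchle \cite{Kuc96} used the method of \cite{EL93,Xu95} to prove ampleness on blow-ups of surfaces at general points. In our situation the points come in entire fibers of a finite map, so they cannot be moved one at a time. We make up for this with the observation of \cite{KSS09,Bas09} that two independent deformations of a curve give a pencil on its normalization.

\begin{proposition}\label{prop:blowup}
Let $f:Z\to X$ be a finite morphism of degree $e\geq 1$ from a projective surface onto a smooth projective surface. Let $L$ be an ample Cartier divisor on $Z$ and let $w$ be a positive integer. Assume that
\begin{itemize}
\item $\cg(X)\geq 2e^{2}w^{2}$, and
\item $L\cdot C>ew$ for every integral curve $C\subset Z$.
\end{itemize}
Let $x_{1},\ldots,x_{J}\in X$ be very general points. Let $\widehat{Z}\to Z$ be the blow-up of the $eJ$ points $z$ lying over them, with exceptional curves $G_{z}$. If $w_{z}\in\{1,\ldots,w\}$ are integers with $\sum_{z}w_{z}^{2}<L^{2}$, then $L-\sum_{z}w_{z}G_{z}$ is ample on $\widehat{Z}$.
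\end{proposition}

\begin{proof}
Let $U\subset X$ be a dense open subset over which $f$ is \'etale. Let $\widetilde{Z}\to Z$ be a resolution which is an isomorphism over $f^{-1}(U)$. The points $x_{j}$ lie in $U$. Our divisor has positive square and is positive on each $G_{z}$. If it is not ample, then by the Nakai-Moishezon criterion there is an integral curve $C\subset\widetilde{Z}$, not contracted in $Z$, such that
\begin{equation}\label{eq:badcurve}
ew<L\cdot C\leq\sum_{z}w_{z}m_{z},\qquad m_{z}=\mult_{z}C.
\end{equation}

Set $S=\sum_{z}m_{z}^{2}$ and $M_{j}=\sum_{f(z)=x_{j}}m_{z}$. Call an index $j$ \emph{singular} if $m_{z}\geq 2$ for some $z$ over $x_{j}$. Call it \emph{simple} if $M_{j}>0$ and it is not singular. Let $W$ be the sum of $w_{z}^{2}$ over the points with $m_{z}>0$, so that $L^{2}\geq W+1$. The Hodge index theorem and the Cauchy-Schwarz inequality give $L^{2}C^{2}\leq(L\cdot C)^{2}\leq WS$. Therefore
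\begin{equation}\label{eq:hodge}
C^{2}-S\leq-\frac{S}{W+1}<0.
\end{equation}

\emph{Step 1: deforming the curve.} Consider tuples consisting of $J$ distinct points of $U$, an ordering of each of their fibers, and an integral curve on $\widetilde{Z}$. They are parametrized by countably many varieties, on each of which the numerical class of the curve and its multiplicities at the marked points are constant. Since the $x_{j}$ are very general, our tuple lies on one of these varieties which dominates $U^{J}$. We replace it by a general tuple on that variety; this does not change any of the numbers above.

By generic smoothness we obtain a holomorphic family of integral curves $C_{t}$ over an analytic open set $T\subset U^{J}$, with $\mult_{z(t)}C_{t}=m_{z}$. From now on $C=C_{t}$ for a general $t\in T$. Some $m_{z}$ is positive, so the curves $f(C)$ move in a family covering $X$. Thus the normalization $\widetilde{C}$ has gonality at least $2e^{2}w^{2}$.

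The differential of the map from $T$ to the Hilbert scheme is a linear map
\begin{equation*}
\rho:\bigoplus_{j}T_{x_{j}}X\to H^{0}(C,\OO_{C}(C)).
\end{equation*}
If $F(y,t)$ is a local equation of the family, then $\rho(v)=\partial_{v}F|_{C}$. Let $v\in T_{x_{j}}X$ and differentiate the condition $F(\,\cdot\,,t)\in\mm_{z(t)}^{m_{z}}$. If $z$ does not lie over $x_{j}$ it stays fixed, so $\partial_{v}F\in\mm_{z}^{m_{z}}$. If $z\in C$ lies over $x_{j}$, then $\partial_{v}F\in\mm_{z}^{m_{z}-1}$.

Write $\mm_{z}\OO_{\widetilde{C}}=\OO_{\widetilde{C}}(-P_{z})$, so that $\deg P_{z}=m_{z}$, and define
\begin{equation*}
\mathcal{N}=\OO_{\widetilde{C}}\Big(C-\sum_{z}m_{z}P_{z}\Big),\qquad Q_{j}=\sum_{f(z)=x_{j}}P_{z}.
\end{equation*}
Then $\deg\mathcal{N}=C^{2}-S$ and $\deg Q_{j}=M_{j}$. We have shown that $\rho$ maps $T_{x_{j}}X$ into $H^{0}(\widetilde{C},\mathcal{N}(Q_{j}))$.

\emph{Step 2: there is at most one simple index.} Suppose that $j\neq j'$ are simple, and choose points $z,z'\in C$ over $x_{j},x_{j'}$. Both are smooth points of $C$. Choose $v\in T_{x_{j}}X$ whose lift to $T_{z}\widetilde{Z}$ is transverse to $C$. Differentiating $F(z(t),t)=0$ shows that $\rho(v)$ is non-zero at $z$, while it vanishes at $z'$. In the same way we find $v'\in T_{x_{j'}}X$ such that $\rho(v')$ is non-zero at $z'$ and vanishes at $z$. Thus $\mathcal{N}(Q_{j}+Q_{j'})$ has two independent sections. But $M_{j},M_{j'}\leq e$, so its degree is less than $2e$ by \eqref{eq:hodge}. This contradicts the bound on the gonality.

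\emph{Step 3: if $j$ is singular, then $\rho$ is injective on $T_{x_{j}}X$.} Since $t$ is general, the rank of $\rho$ on this summand is constant near $t$. If the rank is less than $2$, there is an arc in $T$ along which $x_{j}$ moves and $C_{t}$ is constant. Then $C$ has infinitely many singular points, which is absurd. So $\mathcal{N}(Q_{j})$ has two independent sections, and
\begin{equation}\label{eq:gonality}
C^{2}-S+M_{j}\geq 2e^{2}w^{2}.
\end{equation}

\emph{Step 4: conclusion.} Let $\ell$ be the number of singular indices. If $\ell=0$, then Step 2 gives $\sum w_{z}m_{z}\leq ew$, contrary to \eqref{eq:badcurve}. So $\ell\geq 1$. Let $M$ be the least value of $M_{j}$ among the singular indices. By Cauchy-Schwarz and Step 2,
\begin{equation*}
S\geq\frac{\ell M^{2}}{e},\qquad W+1\leq(\ell+1)ew^{2}+1\leq 3\ell ew^{2}.
\end{equation*}
Combining these with \eqref{eq:hodge} and \eqref{eq:gonality}, we obtain
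\begin{equation*}
2e^{2}w^{2}\leq M-\frac{M^{2}}{3e^{2}w^{2}}\leq\frac{3e^{2}w^{2}}{4},
\end{equation*}
a contradiction.
\end{proof}

\section{Ample bundles with small Seshadri constants}

We can now assemble the examples.

\begin{proof}[Proof of Theorem \ref{theo:main}]
We start from the data $(X_{2},\EE_{2},Z_{2})$ of Proposition \ref{prop:nefmodel}.

\emph{Step 1: perturbing the twist.} Fix an ample divisor $A_{0}$ on $X_{2}$. For a rational number $t>0$ put
\begin{equation*}
\eta=\tfrac{1}{e}H+tA_{0},\qquad v=(\xi_{2}+\eta)^{2}\cdot Z_{2},\qquad c=c_{1}(\EE_{2})+2\eta.
\end{equation*}
Both $\eta$ and $\EE_{2}\langle\eta\rangle$ are ample, so $v>0$. By Proposition \ref{prop:nefmodel}, as $t\to 0$ we have
\begin{equation*}
v\to 0,\qquad \eta^{2}\to 1,\qquad c\cdot\eta\to e+2,\qquad c^{2}\to e^{2}+2e+3.
\end{equation*}
We fix $t$ small enough that
\begin{equation}\label{eq:slack}
v<e\eta^{2}\qquad\textrm{and}\qquad 2c\cdot\eta<c^{2}-9v.
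\end{equation}
The second inequality is needed only for stability. We also fix a rational number $\tau>0$ such that $\EE_{2}\langle(1-\tau)\eta\rangle$ is nef.

\emph{Step 2: passing to a cover.} Apply Lemma \ref{lemm:cover} to $X_{2}$, the class $\eta$, the reduced preimage of $\Delta$, and a large integer $k$. We obtain a finite morphism $\psi:X_{3}\to X_{2}$ of degree $d\geq k$ and a divisor $A=kA'\equiv\psi^{*}\eta$. Set $\EE_{3}=\psi^{*}\EE_{2}\otimes\OO(A)$, with tautological class $\xi_{3}$. This bundle is ample.

The extension $\CC(X_{3})/\CC(X_{0})$ is unramified along $\Delta$. By Lemma \ref{lemm:irreducible}, the pullback $Z_{3}$ of $Z_{2}$ is a multisection of degree $e$. Its base class is $eA$. Let $f:Z_{3}\to X_{3}$ be the projection and set $L=\xi_{3}|_{Z_{3}}$. Then
\begin{equation*}
L^{2}=dv,\qquad A^{2}=d\eta^{2}.
\end{equation*}
Since $L-\tau f^{*}A$ is nef and $f$ is finite, $L$ has degree at least $\tau k$ on every curve in $Z_{3}$. Likewise $eA$ has degree at least $ek$ on every curve in $X_{3}$. Using \eqref{eq:slack} and $d\geq k$, we take $k$ so large that
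\begin{equation}\label{eq:klarge}
k\geq 8e^{2},\qquad \tau k>2e,\qquad dv\geq e^{2}+3e,\qquad d(e\eta^{2}-v)>3e^{2}.
\end{equation}

\emph{Step 3: blowing up.} Since $e$ is prime to $3$, we can write
\begin{equation}\label{eq:division}
L^{2}-1=eJ+3I
\end{equation}
for integers $I,J$ with $0\leq I<e$. By \eqref{eq:klarge} we have $J\geq e>I$. Choose very general points $x_{1},\ldots,x_{J}\in X_{3}$, and for each $j\leq I$ choose a point $z_{j}\in Z_{3}$ over $x_{j}$. Let $X\to X_{3}$ be the blow-up of the $x_{j}$, with exceptional curves $G_{j}$. Let $\EE'$ be the pullback to $X$ of the elementary transform of $\EE_{3}$ at $z_{1},\ldots,z_{I}$, and define
\begin{equation*}
\EE=\EE'(-G_{1}-\cdots-G_{J}).
\end{equation*}
Let $Z\subset\PP(\EE)$ be the transform of $Z_{3}$.

The map $f$ is \'etale over each $x_{j}$, so Lemma \ref{lemm:elementary} applies at $z_{j}$ with $m=1$. It shows that $Z$ is a multisection of degree $e$ with base class
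\begin{equation}\label{eq:finalB}
B=eA-(2e-1)\sum_{j\leq I}G_{j}-e\sum_{j>I}G_{j}.
\end{equation}
Let $\widehat{Z}=Z_{3}\times_{X_{3}}X$. This is the blow-up of $Z_{3}$ at all the points $z$ over the $x_{j}$. By Lemma \ref{lemm:elementary}.(2) there is a birational morphism $\widehat{Z}\to Z$, which is finite because $\widehat{Z}$ is finite over $X$. The tautological class $\xi$ of $\EE$ pulls back to
\begin{equation}\label{eq:finalL}
L-\sum_{z}w_{z}G_{z},\qquad w_{z}=
\begin{cases}
2 & \textrm{if } z\in\{z_{1},\ldots,z_{I}\},\\
1 & \textrm{otherwise.}
\end{cases}
\end{equation}
By \eqref{eq:division} we conclude that
\begin{equation*}
\xi^{2}\cdot Z=L^{2}-eJ-3I=1.
\end{equation*}

\emph{Step 4: ampleness.} We have $\cg(X_{3})\geq k\geq 8e^{2}$, and $L$ has degree greater than $2e$ on every curve. Proposition \ref{prop:blowup}, applied to $f$ and $L$ with $w=2$, shows that the divisor \eqref{eq:finalL} is ample. Hence $\xi|_{Z}$ is ample.

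Next, since $eJ\leq dv$ and $I<e$, the last inequality in \eqref{eq:klarge} gives
\begin{equation*}
B^{2}=e^{2}d\eta^{2}-e^{2}J-\left((2e-1)^{2}-e^{2}\right)I\geq ed(e\eta^{2}-v)-3e^{3}>0.
\end{equation*}
We apply Proposition \ref{prop:blowup} again, this time to the identity map of $X_{3}$ and the divisor $eA$, with $w=2e-1$. Its hypotheses hold because $k\geq 2(2e-1)^{2}$ and $ek>2e-1$. Thus $B$ is ample. By Lemma \ref{lemm:criterion}.(2) the bundle $\EE$ is ample. Lemma \ref{lemm:upperbound} now gives $\varepsilon(\EE;x)\leq 1/\sqrt{e}$ for every $x\in X$.

\emph{Step 5: stability.} We have $c_{1}(\EE)\equiv\psi^{*}c-\sum b_{j}G_{j}$ with $b_{j}\in\{2,3\}$. Using \eqref{eq:finalB} and $1\leq J\leq dv$, we find
\begin{equation*}
c_{1}(\EE)^{2}\geq d(c^{2}-9v),\qquad c_{1}(\EE)\cdot B\leq ed\,(c\cdot\eta)-1.
\end{equation*}
Recall that $\xi^{2}\cdot\pi^{*}D=c_{1}(\EE)\cdot D$ for every divisor $D$ on $X$. So $1=\xi^{2}\cdot Z=e\xi^{3}-c_{1}(\EE)\cdot B$, which gives $\xi^{3}\leq d\,(c\cdot\eta)$.

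Now let $\OO_{X}(D)\to\EE$ be a non-zero map. Then $\xi-\pi^{*}D$ is the class of a non-zero effective divisor, so $\xi^{2}\cdot(\xi-\pi^{*}D)>0$. By \eqref{eq:slack},
\begin{equation*}
c_{1}(\EE)\cdot D<\xi^{3}\leq d\,(c\cdot\eta)<\tfrac{1}{2}c_{1}(\EE)^{2}.
\end{equation*}
Thus $\EE$ is slope stable with respect to $\det\EE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:allranks}]
For $r=1$ one can take $c(n,1)=1/n$ by \cite{EKL95}. For $n=1$ the Seshadri constant is the minimal slope by \cite[Theorem 3.1]{Hac00}. This is a positive rational number with denominator at most $r$, so one can take $c(1,r)=1/r$.

Suppose that $n,r\geq 2$. Take $(X,\EE)$ as in Theorem \ref{theo:main} with $e>\delta^{-2}$, and let $\mathcal{A}$ be an ample line bundle on $X$. The bundle
\begin{equation*}
\mathcal{F}=\left(\EE\oplus\mathcal{A}^{\oplus r-2}\right)\boxtimes\OO(1)
\end{equation*}
on $X\times\PP^{n-2}$ is ample of rank $r$. Nefness of twisted bundles passes to restrictions and to quotients. Restricting to the strict transform of $X\times\{y\}$ in the blow-up of a point $(x,y)$, we obtain
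\begin{equation*}
\varepsilon(\mathcal{F};(x,y))\leq\varepsilon(\EE;x)<\delta.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:sym}]
The line bundle $\OO(m\xi-\pi^{*}L)$ is a quotient of the pullback of $\Sym^{m}\EE\otimes\OO_{X}(-L)$, so it is nef. Thus $m\xi$ is the sum of $\pi^{*}L$ and a nef class. Since $\pi^{*}L$ is also nef,
\begin{equation*}
m^{2}=(m\xi)^{2}\cdot Z\geq(\pi^{*}L)^{2}\cdot Z=eL^{2}\geq e.\qedhere
\end{equation*}
\end{proof}

Our construction changes the surface with $e$, so it does not decide the following.

\begin{question}
Fix a smooth projective variety $X$ and a rank $r$. Are the Seshadri constants of ample rank $r$ bundles on $X$ at very general points bounded away from zero? Is this true for $X=\PP^{2}$?
\end{question}

\end{document}
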